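\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Supp}{\operatorname{Supp}}
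\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[Effective nonvanishing and abundance]{On effective numerical nonvanishing and abundance for generalized polarized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Liu proved an effective form of numerical nonvanishing for generalized polarized surfaces. We study the same problem in all dimensions for generalized klt pairs $(X,B+\bfM)$ with $K_X+B$ pseudo-effective, starting from the recent abundance and index theorems.

For Calabi--Yau pairs we prove effective abundance: up to numerical equivalence, every nef Cartier divisor has a base point free multiple whose order depends only on the dimension and the coefficients of the boundary. In general, a twisted multiple of $K_X+B+\bfM_X$ defines the numerical Iitaka fibration, and the multiple is uniform apart from one factor, which measures Mordell--Weil torsion along the Iitaka fibration of $K_X+B$. This factor cannot be omitted: the effective theorem of Han and Liu fails for smooth threefolds.
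\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Birkar and Zhang \cite{BZ16} showed that if the adjoint divisor $K_X+B+\bfM_X$ of a generalized lc pair is big, then a uniform multiple of it defines a birational map. If it is only pseudo-effective, one can expect sections at best after a numerically trivial twist. This is the numerical nonvanishing problem of Han and Liu \cite{HL20}. They solved it for surfaces, and their solution is effective: if $(X,B)$ is a projective lc surface, $M$ is nef and $r(K_X+B+M)$ is nef and Cartier, then $mr(K_X+B+M)$ is numerically equivalent to an effective Cartier divisor for all $m\geq 3$.

In higher dimensions, a recent series of preprints by OpenAI proves log abundance \cite{O1} and the Generalised Abundance Conjecture of Lazi\'c and Peternell \cite{LP20,O3}. The latter says that $K_X+B+M$ is numerically equivalent to a semiample $\QQ$-divisor, provided that $(X,B)$ is klt, $K_X+B$ is pseudo-effective, and both $M$ and $K_X+B+M$ are nef. For $M=0$ there is also a uniform bound for the Iitaka fibration \cite{O6,O7}. These statements do not bound the multiple when $M\neq 0$, and leave us with the following question.

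\begin{ques}\label{q}
Let $(X,B+\bfM)$ be a projective generalized klt pair with $K_X+B$ pseudo-effective. Which multiple of $K_X+B+\bfM_X$ has sections after a numerically trivial twist? Which multiple defines the associated fibration?
\end{ques}

The basic case is that of a nef divisor on a Calabi--Yau variety. Our first main result answers Question~\ref{q} in this case in the strongest form.

\begin{thm}[= Theorem~\ref{thm: CY}]\label{thm: CY intro}
Let $n\in\NN$ and let $I\subset\QQ_{\geq0}$ satisfy the descending chain condition (DCC). There is an $m\in\NN$, depending only on $n$ and $I$, with the following property. Let $(X,B)$ be a projective klt pair of dimension $n$ with coefficients in $I$ and $K_X+B\equiv0$, and let $L$ be a nef Cartier divisor on $X$. Then
\[
m(L+P)\sim f^*A
\]
for some $P\in\Pic^0(X)$, some contraction $f\colon X\to Z$ and some very ample divisor $A$ on $Z$.
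\end{thm}

\begin{cor}
There is an $m=m(n)$ such that $|mL|$ is base point free for every nef line bundle $L$ on every smooth projective $n$-fold $X$ with $K_X\equiv0$ and $H^1(X,\mo_X)=0$.
\end{cor}

\begin{rmk}
For big $L$, Theorem~\ref{thm: CY intro} is a case of Koll\'ar's effective base point freeness \cite{Ko93}; Birkar \cite{Bi23a} proved a birational version for nef and big Weil divisors, which we also extend in Theorem~\ref{thm: CY}. For K3 surfaces and abelian varieties the statement is classical. If $L$ is not big, then $\chi(X,kL)$ may vanish for all $k$, and Koll\'ar's method does not produce even one section. For rationally connected Calabi--Yau pairs, boundedness and the cone conjecture were proved by F.~Xu \cite{XuF26}. Neither is known for arbitrary Calabi--Yau pairs, and Theorem~\ref{thm: CY intro} does not assume them.
\end{rmk}

In the general case a new invariant enters. Let $\mP$ be the Picard variety of the generic fibre of the Iitaka fibration of $K_X+B$. It is an abelian variety over the function field $K$ of the base. We let $e(X,B)$ be the least positive integer that multiplies every $K$-rational torsion point of every quotient of $\mP$ into the image of $\Pic^0(X)$; see Definition~\ref{def: e}. This number does not depend on $\bfM$.

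\begin{thm}[= Theorem~\ref{thm: gen}]\label{thm: gen intro}
Let $n,r\in\NN$. There is an $m\in\NN$, depending only on $n$ and $r$, with the following property. Let $(X,B+\bfM)$ be a projective generalized klt pair of dimension $n$ such that
\begin{enumerate}
\item[(i)] $rB$ is integral and $r\bfM$ is a Cartier b-divisor,
\item[(ii)] $K_X+B$ is $\QQ$-Cartier and pseudo-effective.
\end{enumerate}
Put $e=e(X,B)$. Then for some $P\in\Pic^0(X)$ the linear system
\[
|me(K_X+B+\bfM_X)+P|
\]
is nonempty, and the map it defines is birationally equivalent to a contraction onto a variety of dimension $\kappa_\sigma(K_X+B+\bfM_X)$.
\end{thm}

\begin{cor}\label{cor: uniform}
The factor $e$ can be omitted in Theorem~\ref{thm: gen intro} if $\mP$ is isotrivial. This applies when $\kappa(K_X+B)=0$, and when the general fibre of the Iitaka fibration of $K_X+B$ has irregularity zero.
\end{cor}

In contrast with the surface case, some dependence on $(X,B)$ is necessary, already for nonvanishing.

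\begin{thm}[= Theorem~\ref{thm: counter}]
For all $n\geq3$ and $\ell\geq3$ there are a smooth projective $n$-fold $X$ with $K_X$ semiample and a nef Cartier divisor $M$ such that $m(K_X+M)$, for $m\in\NN$, is numerically equivalent to an effective integral divisor only if $\ell$ divides $m$.
\end{thm}

Let us explain the proofs. A numerically semiample divisor becomes, after a twist, a torsion divisor on the general fibre of its contraction, and sections can exist only in degrees divisible by the order of this torsion. The main technical result, Theorem~\ref{thm: torsion}, bounds that order modulo $\Pic^0$ of the total space, provided the total space is a Calabi--Yau pair or the base of one. Its proof is an induction with two ingredients. Torsion in the Picard variety of a fibre is controlled by a height, which the canonical bundle formula bounds. Torsion on a variety $Z$ without fibrations is controlled by estimating the Seshadri constant of a cyclic cover of $Z\times Z$ from above and from below.

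\begin{rmk}
The upper estimate (Lemma~\ref{lem: Frob}) adapts the characteristic $p$ argument that \cite{O1} applies to a $\PP^1$-bundle over $Z\times Z$; see \cite{CP26} for an exposition and an analytic version. Arguments on self-products in the same spirit occur in \cite{O6,XuK26}. The lower estimate (Lemma~\ref{lem: width}) uses the method of Ein--K\"uchle--Lazarsfeld \cite{EKL95} and Hwang--Keum \cite{HK03}, combined with subadjunction as in \cite{O1}. Bounding monodromy by heights goes back to Faltings and Deligne \cite{De87}; compare \cite{EFGMS25} for fibred Calabi--Yau varieties.

Our positive results depend on the preprints quoted in Theorems~\ref{thm: input} and~\ref{thm: bdd}, several of which are very recent and are not reproved here. Theorem~\ref{thm: counter} is independent of them. The constants are not explicit, and we do not treat nonvanishing when $K_X+B$ is not pseudo-effective.
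\end{rmk}

The paper is organized as follows. Section~\ref{sec: pre} states the results that we quote and introduces the class of varieties used in the induction. Section~\ref{sec: torsion} proves the bound on torsion. Section~\ref{sec: CY} deduces effective abundance. Section~\ref{sec: gen} treats generalized polarized pairs and ends with the counterexamples.

\medskip
\noindent{\bf Convention.} We work over $\CC$, except in the proof of Lemma~\ref{lem: Frob}. Boundaries and nef parts have rational coefficients. For generalized polarized pairs we follow \cite{BZ16,HL20}. A \emph{bounded multiple} is a multiple by a positive integer depending only on the constants and coefficient sets that have been fixed.

\section{Preliminaries}\label{sec: pre}

\subsection{Divisors and fibrations}
A \emph{contraction} is a surjective projective morphism of normal varieties with connected fibres. A \emph{birational contraction} is a birational map whose inverse contracts no divisor. A \emph{fibration} $h\colon Z\dashrightarrow S$ is a rational map of normal projective varieties which restricts to a contraction between dense open subsets; $S$ may be a point. A Weil divisor is \emph{trivial}, resp.\ \emph{torsion}, \emph{on the generic fibre} of $h$ if it, resp.\ a positive multiple of it, is linearly equivalent to a divisor that does not dominate $S$.

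If $Z$ is projective with rational singularities, then $\Pic^0(Z)$ is an abelian variety and coincides with the $\Pic^0$ of any resolution. We identify these groups for birational varieties with rational singularities. For a Weil divisor $D$, writing $D\in\Pic^0(Z)$ includes the assertion that $D$ is Cartier. As $\Pic^0(Z)$ is divisible, every numerically trivial $\QQ$-Cartier $\QQ$-divisor is $\QQ$-linearly equivalent to an element of it.

\begin{lem}\label{lem: descent}
Let $g\colon Z\to T$ be a contraction of projective varieties and $D$ a Weil divisor with $D\sim_\QQ g^*A$. If $D$ is trivial on the generic fibre, then $D\sim g^*A'$ for some $\QQ$-divisor $A'\sim_\QQ A$.
\end{lem}
\begin{proof}
We may assume that $D$ is vertical. Write $kD=kg^*A+\ddiv\varphi$. Then $\varphi$ is a unit on the generic fibre, so $\varphi\in\CC(T)$. Take $A'=A+\frac1k\ddiv\varphi$.
\end{proof}

\subsection{Minimal models and boundedness}
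By a \emph{Calabi--Yau pair} we mean a projective klt pair $(X,B)$ with $K_X+B\equiv0$.

\begin{thm}\label{thm: input}
Let $(X,B)$ be a projective klt pair of dimension at most $n$ and $M$ a nef $\QQ$-Cartier $\QQ$-divisor on $X$.
\begin{enumerate}[leftmargin=*]
\item[(a)] {\rm(\cite{O1,O2}, with \cite{HLi22})} If $X$ is $\QQ$-factorial and $K_X+B+M$ is pseudo-effective, then a $(K_X+B+M)$-MMP with scaling of an ample divisor terminates. If $M=0$, it ends with a good minimal model.
\item[(b)] {\rm(\cite{O3})} If $K_X+B$ is pseudo-effective and $K_X+B+M$ is nef, then $K_X+B+M$ is numerically equivalent to a semiample $\QQ$-divisor.
\item[(c)] {\rm(\cite{O4})} If $K_X+B\equiv0$ and $rB$ is integral, then $N(K_X+B)\sim0$ for some $N=N(n,r)$.
\item[(d)] {\rm(\cite{O5,O7})} Let $f\colon X\to Z$ be a contraction with $K_X+B\sim_{\QQ,Z}0$ such that $rB$ is integral on the generic fibre. For some $N=N(n,r)$ the canonical bundle formula can be written as
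\[
N(K_X+B)\sim Nf^*(K_Z+B_Z+\bfJ_Z),
\]
where $B_Z$ is the discriminant, $(Z,B_Z+\bfJ)$ is generalized klt and $N\bfJ$ is a nef Cartier b-divisor.
\end{enumerate}
\end{thm}

Adding the pull-back of a sufficiently ample divisor in (a) gives good minimal models over a projective base. The references for (d) fix all coefficients of $B$. Since $\bfJ$ depends only on the generic fibre, our version follows by dropping the vertical part of $B$ and taking a good minimal model over $Z$.

Let $(Z,\Delta)$ be a $\QQ$-factorial Calabi--Yau pair and $H\geq0$ a $\QQ$-divisor. An \emph{$H$-MMP} is a $(K_Z+\Delta+\eta H)$-MMP with scaling, where $0<\eta\ll1$. It restricts to an open immersion on $Z\setminus\Supp H$. By (a), it ends with a model on which $H$ is semiample.

\begin{thm}\label{thm: bdd}
Fix $d,N\in\NN$ and $\epsilon>0$. All varieties below are projective of dimension at most $d$.
\begin{enumerate}[leftmargin=*]
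\item[(a)] {\rm(\cite{Bi21})} The varieties $Z$ carrying an $\epsilon$-lc pair $(Z,\Delta)$ with $-(K_Z+\Delta)$ ample form a bounded family.
\item[(b)] {\rm(\cite{Bi23b})} The rationally connected varieties carrying an $\epsilon$-lc Calabi--Yau pair are bounded up to isomorphism in codimension one.
\item[(c)] {\rm(\cite[Theorem 1.4]{XuF26}, with \cite{O1})} The rationally connected klt pairs with $N(K_Z+\Delta)\sim0$ form a bounded family.
\item[(d)] {\rm(\cite{HJ25})} In a bounded family of varieties of klt type, the Cartier indices of all $\QQ$-Cartier Weil divisors are bounded.
\item[(e)] {\rm(\cite{Bi23a})} There is a $c=c(d,\epsilon)$ such that $|cE|$ defines a birational map whenever $Z$ is $\epsilon$-lc, $E$ is a nef and big Weil divisor, and $E-K_Z$ is pseudo-effective.
\end{enumerate}
\end{thm}

We will also use Koll\'ar's theorem \cite{Ko93} in the following form: an ample Cartier divisor on a Calabi--Yau pair has a very ample multiple of order depending only on the dimension.

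\subsection{Bases of Calabi--Yau pairs}
\begin{defn}
Fix $n,N\in\NN$. We denote by $\mC=\mC(n,N)$ the class of varieties $Z$ for which there are a Calabi--Yau pair $(X,B)$, with $\dim X\leq n$ and $N(K_X+B)\sim0$, and a contraction $X\to Z$.
\end{defn}

By Theorem~\ref{thm: input}(c) we can and do take $N$ so divisible that $\mC$ contains all projective klt varieties of dimension at most $n$ with numerically trivial canonical divisor.

\begin{lem}\label{lem: class}
Let $Z\in\mC$.
\begin{enumerate}[leftmargin=*]
\item[(i)] The base and the general fibres of any contraction $Z\to T$ belong to $\mC$. So does the target of any birational contraction $Z\dashrightarrow Z'$ to a normal projective variety.
\item[(ii)] $Z$ carries an $\epsilon$-lc pair $(Z,\Delta)$ with $K_Z+\Delta\sim_\QQ0$, where $\epsilon=\epsilon(n,N)>0$.
\item[(iii)] If $g\colon Z\to T$ is a contraction and $A$ is a $\QQ$-Cartier $\QQ$-divisor with $g^*A$ integral, then a bounded multiple of $A$ is integral.
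\end{enumerate}
\end{lem}
\begin{proof}
Let $(X,B)\to Z$ be as in the definition. We may assume that $X$ is $\QQ$-factorial.

(i) The first assertion is clear. For the second, let $A'$ be a general very ample divisor on $Z'$ and $H$ its strict transform on $X$. Every prime divisor of $Z'$ is dominated by a prime divisor of $X$, and $H$ is vertical over $Z$. Hence $H^0(X,kH)=H^0(Z',kA')$ for $k\gg0$. An $H$-MMP preserves the relation $N(K_X+B)\sim0$ and ends with a contraction onto $Z'$.

(ii) Apply Theorem~\ref{thm: input}(d). By the ACC for lc thresholds \cite{HMX14}, the coefficients of $B_Z$ lie in a fixed DCC set. Then $(Z,B_Z+\bfJ)$ is generalized $2\epsilon$-lc for a uniform $\epsilon$. Indeed, otherwise we could extract divisors whose coefficients tend to $1$ from below, against the Global ACC \cite[Theorem 1.6]{BZ16}. Since $\bfJ$ is nef and abundant \cite{Am05}, it has an effective representative which, added to $B_Z$, gives an $\epsilon$-lc pair.

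(iii) Apply the proof of (ii) to $X\to T$. Let $E\subset T$ be a prime divisor and let $k$ be the multiplicity, in its pull-back to $X$, of a component dominating $E$. Then $1-1/k\leq\mult_EB_T\leq1-2\epsilon$, so $k$ is bounded. Moreover $k\mult_EA\in\ZZ$.
\end{proof}

\section{Torsion divisors on the fibres}\label{sec: torsion}

This section proves the following theorem. Throughout, $\mC=\mC(n,N)$.

\begin{thm}\label{thm: torsion}
There is an $m=m(n,N)$ with the following property. Let $Z\in\mC$, let $h\colon Z\dashrightarrow S$ be a fibration, and let $D$ be a Weil divisor on $Z$ which is torsion on the generic fibre. Then $mD+P$ is trivial on the generic fibre for some torsion element $P\in\Pic^0(Z)$.
\end{thm}

When $S$ is a point, the conclusion says that $mD\in\Pic^0(Z)$.

\subsection{Torsion in the Picard variety of a fibre}

\begin{defn}\label{def: e}
Let $g\colon Z\to T$ be a contraction of projective varieties, where $Z$ has rational singularities. Put $K=\CC(T)$ and $\mP=\Pic^0(Z_K)$. We denote by $e(g)$ the least positive integer $e$ such that, for every quotient abelian variety $Q$ of $\mP$ over $K$, the group $e\cdot Q(K)_{\rm tors}$ lies in the image of $\Pic^0(Z)$.

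This number depends only on the extension $\CC(Z)/K$. For a projective klt pair $(X,B)$ with $K_X+B$ pseudo-effective we put $e(X,B)=e(g)$, where $g$ is a model of the Iitaka fibration.
\end{defn}

If $T$ is a point then $e(g)=1$. In general, the existence of $e(g)$ follows from Lemma~\ref{lem: height} below.

\begin{lem}\label{lem: spread}
Let $g$ be as in Definition~\ref{def: e}, let $h\colon Z\dashrightarrow S$ be a fibration whose general fibres are contracted by $g$, and let $D$ be a Weil divisor on $Z$. Suppose that for a very general fibre $G$ of $g$ there is a torsion element $P_G\in\Pic^0(G)$ such that $D|_G+P_G$ is trivial on the generic fibre of $h|_G$. Then $e(g)D+P$ is trivial on the generic fibre of $h$ for some torsion element $P\in\Pic^0(Z)$.
\end{lem}
\begin{proof}
Put $K'=\CC(S)$ and let $F$ be the geometric generic fibre of $h$. There are only countably many torsion points, so the hypothesis passes to the geometric generic fibre of $g$. Thus there is a torsion point $\xi\in\mP(\overline K)$ with $\xi|_F\sim-D|_F$.

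The kernel $\mK$ of the restriction $\mP_{\overline{K'}}\to\Pic(F)$ is a closed subgroup. It is the closure of its torsion points, hence is defined over $\overline K$. Both $\mK$ and $\xi+\mK$ are stable under $\operatorname{Gal}(\overline{K'}/K')$. This group surjects onto $\operatorname{Gal}(\overline K/K)$, because $K$ is algebraically closed in $K'$. So $Q=\mP/\mK$ is defined over $K$, and $\xi$ gives a point of $Q(K)_{\rm tors}$.

Now $e(g)\xi$ is the image in $Q$ of some $P\in\Pic^0(Z)$, which can be chosen to be torsion. Then $e(g)D+P$ is trivial on $F$, and therefore on the generic fibre by Hilbert's Theorem 90.
\end{proof}

Let $Q$ be an abelian variety over the function field of a smooth projective curve $C$. Its \emph{stable height} $\hgt(Q)$ is the degree of the Hodge bundle of a semistable model over a finite cover of $C$, divided by the degree of the cover. It is nonnegative, additive on products and invariant under isogeny. In particular, it does not increase on passing to a quotient.

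\begin{lem}\label{lem: height}
In Definition~\ref{def: e}, let $T^\circ\subset T$ be a smooth open subset over which $\mP$ extends to an abelian scheme. Let $C^\circ\subset T^\circ$ be a smooth curve such that $\pi_1(C^\circ)\to\pi_1(T^\circ)$ is surjective. If $\dim\mP\leq n$ and $\hgt(\mP|_{C^\circ})\leq a$, then $e(g)$ is bounded in terms of $n$ and $a$.
\end{lem}
\begin{proof}
For a finitely generated group $\Gamma$ acting on a lattice $\Lambda$, let $t(\Gamma)$ be the exponent of the finite group
\[
(\Lambda\otimes\QQ/\ZZ)^\Gamma\big/(\Lambda^\Gamma\otimes\QQ/\ZZ)=H^1(\Gamma,\Lambda)_{\rm tors}.
\]
If $\Gamma'\subset\Gamma$ has index $k$, then $t(\Gamma)$ divides $k\,t(\Gamma')$ by transfer.

Let $Q$ be a quotient of $\mP$, let $\Lambda$ be its first homology group and let $\Gamma$ be its monodromy group. Then $Q(K)_{\rm tors}=(\Lambda\otimes\QQ/\ZZ)^\Gamma$. By the global invariant cycle theorem and semisimplicity, $\Lambda^\Gamma\otimes\QQ/\ZZ$ lies in the image of $\Pic^0(Z)$. So we have to bound $t(\Gamma)$. For this we may restrict $Q$ to $C^\circ$, where it has height at most $a$.

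Replace $Q$ by $(Q\times Q^\vee)^4$, which is principally polarized by Zarhin's trick. Then pass to a cover of $C^\circ$ of bounded degree on which the $3$-torsion is constant. The height stays bounded, and it is enough to bound $t$ for the new monodromy group $\Gamma$.

We now have a morphism from $C^\circ$ to the fine moduli space of principally polarized abelian varieties with level $3$ structure. If it is constant, $\Gamma$ is trivial. Suppose it is not. The Hodge bundle is ample on the Satake compactification, so the image curve has bounded degree, and $C^\circ$ has bounded degree over it. Curves of bounded degree lie in finitely many algebraic families. After a stratification, the normalizations of their open parts form topologically locally trivial families. Hence their monodromy groups $\Gamma_0$ lie in finitely many conjugacy classes in $\mathrm{GL}(\Lambda)$. Finally, $\Gamma$ has bounded index in the finitely generated group $\Gamma_0$. This leaves finitely many possibilities for $\Gamma$ up to conjugacy, and so for $t(\Gamma)$.
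\end{proof}

\begin{lem}\label{lem: e bounded}
Let $Z\in\mC$ and let $g\colon Z\to T$ be a contraction. If $T$ is rationally connected or $K_T\sim_\QQ0$, then $e(g)$ is bounded in terms of $n$ and $N$.
\end{lem}
\begin{proof}
We may assume that $Z$ is $\QQ$-factorial and $\dim T>0$. If $T$ is rationally connected, then by Lemma~\ref{lem: class} and Theorem~\ref{thm: bdd}(b) it is isomorphic in codimension one to a normal variety $T_0$ with a very ample divisor of bounded degree. Otherwise take $T_0=T$ with any very ample divisor. Let $C$ be a general complete intersection curve for this divisor. We can view $C$ as a curve in the smooth locus of $T$, and in both cases $-K_T\cdot C$ is bounded from above. By the Lefschetz theorem, $\pi_1(C\cap T^\circ)\to\pi_1(T^\circ)$ is surjective.

The Albanese map of a Calabi--Yau pair is a contraction \cite{Am05}. Hence $\dim\mP\leq n$, and over an open subset of $T$ the morphism $g$ factors through a contraction onto a torsor $W^\circ$ under the dual of $\mP$. Let $H$ be the closure in $Z$ of the pull-back of a relatively ample effective divisor on $W^\circ$. An $H$-MMP over $T$ gives contractions $Z'\to W\to T$ such that $W$ contains $W^\circ$.

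By Lemma~\ref{lem: class}, $W$ carries a Calabi--Yau pair. Its boundary is vertical, because the general fibre of $W\to T$ is an abelian variety. The canonical bundle formula for this pair reads $K_T+B_T+\bfJ_T\sim_\QQ0$, where $B_T\geq0$ and $\bfJ$ is the determinant of the Hodge bundle of the family of abelian varieties. Therefore
\[
\hgt(\mP|_C)=\bfJ_T\cdot C\leq-K_T\cdot C,
\]
and Lemma~\ref{lem: height} applies.
\end{proof}

\subsection{Varieties without fibrations}

\begin{prop}\label{prop: nonfibred}
Let $Z$ be a $\QQ$-factorial canonical projective variety of dimension $d$ with $K_Z\sim_\QQ0$, on which every effective divisor has Iitaka dimension $0$ or $d$. Let $D$ be a torsion Weil divisor whose associated cyclic cover $\tilde Z$ is terminal. Then $mD\in\Pic^0(Z)$ for some $m$ depending only on $d$.
\end{prop}

We recall some facts from \cite{AI20}. Let $L$ be an ample Cartier divisor on a projective variety $Y$ of dimension $d$, and let $x\in Y$ be very general. Denote by $B_t(x)$ the intersection of the supports of all effective divisors $E\sim_\QQ L$ with $\mult_xE>t$. The dimension $b(t)$ of $B_t(x)$ at $x$ does not depend on $x$. It is positive exactly when $t$ is at least the Seshadri constant $\varepsilon(L)$. It equals $d$ exactly when $t$ is at least the \emph{width} $w(L)$, which is the supremum of the numbers $\mult_xE$. Moreover,
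\begin{equation}\label{eq: AI}
\varepsilon(L)^d\leq L^d\leq w(L)^d,\qquad L^d\leq d!\,\varepsilon(L)\,w(L)^{d-1}.
\end{equation}

\begin{lem}\label{lem: width}
Let $\tilde Y$ be a terminal projective variety of dimension $d$ with $K_{\tilde Y}\sim_\QQ0$. Let $\Gamma$ be a finite group of automorphisms of $\tilde Y$ and $G$ a normal subgroup. Suppose that every Weil divisor $H$ on $\tilde Y$ with $h^0(H)\geq2$ and $\Gamma$-invariant linear equivalence class is big. Let $L$ be an ample Cartier divisor on $Y=\tilde Y/G$ with $\Gamma$-invariant class, and put $v=(L^d)^{1/d}$. Then
\[
v/C_d\leq\varepsilon(L)\leq w(L)\leq C_d\,v
\]
for a constant $C_d$ depending only on $d$.
\end{lem}
\begin{proof}
By \cite{HMX13} there is a $c\geq1$ such that $|\operatorname{Bir}(W)|\leq c\vol(K_W)$ for all smooth projective varieties $W$ of general type of dimension less than $d$. Put $s_0=2cdv$. By \eqref{eq: AI} it suffices to prove $w(L)\leq3^ds_0$. Suppose this fails. Then $0<b(3^is_0)<d$ for $0\leq i\leq d$, so there is an $s\geq s_0$ with $b(s)=b(3s)=f$ and $0<f<d$.

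\medskip
\noindent{\bf Step 1.} We construct a rational map with $f$-dimensional fibres. Let $W$ be an $f$-dimensional component of $B_s(x)$ through $x$. It is also a component of $B_{3s}(x)$. The differentiation lemma (\cite[Proposition 2.3]{EKL95}, \cite[Section 3]{AI20}) gives, for effective $E\sim_\QQ L$,
\begin{equation}\label{eq: diff}
\mult_xE>3s\quad\Longrightarrow\quad\mult_WE\geq2s.
\end{equation}
Let $y$ be a very general point of $W$. Since $x\in W$, it is a very general point of $Y$. By \eqref{eq: diff} we have $B_s(y)\subset B_{3s}(x)$. Let $W'$ be any $f$-dimensional component of $B_s(y)$ through $y$. As $y$ moves in $W$, the varieties $W'$ sweep out an irreducible subvariety of $B_{3s}(x)$ containing $W$. This forces $W'=W$.

So a very general point $y$ lies on a unique such component $W_y$, and $W_y=W_x$ for very general $y\in W_x$. Hence $y\mapsto[W_y]$ defines a rational map $Y\dashrightarrow T$ onto a subvariety of the Chow variety, with general fibre $W$. By uniqueness it is $\Gamma$-equivariant.

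\medskip
\noindent{\bf Step 2.} Let $\tilde W$ be a component of the preimage of $W$ in $\tilde Y$. We show that it is of general type. Take a very ample divisor $A$ on $T$ with $\Gamma$-invariant class, and a resolution $Y'\to\tilde Y$ with a morphism $u\colon Y'\to T$. The push-forward of $u^*A$ to $\tilde Y$ is big by hypothesis. So $u^*A+R$ is big for some effective exceptional divisor $R$, and $R$ is big on each component of a general fibre of $u$. Since $\tilde Y$ is terminal, $K_{Y'}$ is $\QQ$-linearly equivalent to an effective divisor whose support contains $R$. The claim follows by adjunction.

\medskip
\noindent{\bf Step 3.} For a suitable $k$, the divisors in $|kL|$ of multiplicity greater than $3sk$ at $x$ form a linear system with base locus $B_{3s}(x)$. Intersecting $d-f$ general members and using \eqref{eq: diff}, we get
\[
(2s)^{d-f}\,L^f\cdot W\leq L^d.
\]
At the generic point of $W$, this linear system has lc threshold at most $(d-f)/2sk$, and $W$ is the only lc centre. The map $\tilde Y\to Y$ is \'etale there. Let $\tilde L$ be the pull-back of $L$. By tie-breaking we find an effective $\Delta\sim_\QQ\lambda\tilde L$, with $\lambda\leq d/s$, such that at the generic point of $\tilde W$ the pair $(\tilde Y,\Delta)$ is lc with a unique lc place, whose centre is $\tilde W$. By subadjunction \cite[Theorem 4.2]{HMX14}, $\lambda\tilde L$ minus the canonical divisor is pseudo-effective on the normalization of $\tilde W$.

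The stabilizer $G_0\subset G$ of $\tilde W$ acts faithfully on $\tilde W$. For a resolution $\hat W$ of $\tilde W$ we obtain
\[
\frac{|G_0|}{c}\leq\vol(K_{\hat W})\leq\lambda^f\,\tilde L^f\cdot\tilde W=|G_0|\,\lambda^f\,L^f\cdot W\leq|G_0|\Big(\frac{dv}{s}\Big)^{d}.
\]
This contradicts $s\geq2cdv$.
\end{proof}

\begin{lem}\label{lem: Frob}
Let $Z$ be a canonical projective variety of dimension $d\geq2$ with $K_Z\sim_\QQ0$, and let $L$ be an ample Cartier divisor on $Z$. Let $\tilde Z\to Z$ be a quasi-\'etale Galois cover with cyclic group $G$. Put $V=(\tilde Z\times\tilde Z)/G$, with the diagonal action, and let $L_V$ be the pull-back of $L\boxtimes L$ under $V\to Z\times Z$. Then $\varepsilon(L_V)\leq10d\,w(L)$.
\end{lem}
\begin{proof}
Put $w=w(L)$. If the inequality fails, there is a rational number $s$ with
\[
2d/\varepsilon(L_V)<s<1/(5w).
\]
Let $U$ be the smooth locus of $Z$ and $V^\circ$ the preimage of $U\times U$. Then $V^\circ\to U\times U$ is an \'etale $G$-cover. The diagonal of $\tilde Z$ gives a closed subvariety $\Sigma\subset V^\circ$ which maps isomorphically onto the diagonal of $U$.

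\medskip
\noindent{\bf Step 1.} We fix the following data.
\begin{enumerate}[leftmargin=*]
\item[(1)] A point $y\in V^\circ$ and integers $a,b>0$ with $b/a>2d/s$ such that $aL_V$ separates $b$-jets at $y$.
\item[(2)] A smooth curve $C\subset U$, cut out by $d-1$ members of $|kL|$ for some $k$, such that $\Omega_U|_C$ is nef. It exists by Miyaoka's theorem \cite{Mi87}. Put $l=L\cdot C=k^{d-1}L^d$. The twist of $\Omega_U|_C$ by a $\QQ$-divisor of degree $sl/d$ is ample.
\item[(3)] A very general point $x\in U$, with blow-up $\pi$ and exceptional divisor $E_x$, and very ample divisors $H_i$ on a higher model such that
\[
(\pi^*L-2wE_x)\cdot H_1\cdots H_{d-1}<0.
\]
They exist by \cite{BDPP13}, since $\pi^*L-2wE_x$ is not pseudo-effective.
\end{enumerate}
Spread these data out over a finitely generated ring. Then pass to a general geometric fibre of sufficiently large characteristic $p$, keeping the notation. The jet separation in (1), the ampleness in (2), the inequality in (3) and the relation $K_U\sim_\QQ0$ persist. By (3),
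\begin{equation}\label{eq: cert}
\mult_xE<2w\quad\text{for every effective }E\sim_\QQ L.
\end{equation}

\noindent{\bf Step 2.} Put $q=a\lfloor sp/a\rfloor\leq sp$ and $\mL=\mo_V(qL_V)$. The Frobenius push-forward $\mE=\Fr_*(\mL|_{V^\circ})$ is locally free of rank $p^{2d}$, and its fibre at a point $z$ is $\mL/\mathfrak m_z^{[p]}\mL$. By (1), $\mL$ separates $2dp$-jets at $y$. Since $\mathfrak m_y^{2dp}\subset\mathfrak m_y^{[p]}$, the space $H^0(V,\mL)$ generates $\mE$ at $y$.

This space is spanned by eigenvectors of $G$. Choose $p^{2d}$ of them which form a basis of the fibre at $y$. The divisor of their determinant is $G$-invariant, so it is the pull-back of an effective divisor $\Theta$ on $U\times U$. By Grothendieck--Riemann--Roch, $\det\mE\sim_\QQ p^{2d-1}\big(qL_V+\frac{p-1}2K_{V^\circ}\big)$. Hence
\[
\Theta\sim_\QQ p^{2d-1}q\,(L\boxtimes L).
\]

\noindent{\bf Step 3.} We bound the rank of these sections at a point $z\in\Sigma$. Evaluation at $z$ factors through $H^0(\Sigma^{[p]},\mL)$, where $\Sigma^{[p]}$ is defined by the Frobenius power of the ideal of $\Sigma$. The powers of that ideal filter $\mL|_{\Sigma^{[p]}}$ with quotients $T^i\otimes\mo_U(2qL)$, for $0\leq i\leq d(p-1)$. Here $\bigoplus T^i$ is the quotient of $\operatorname{Sym}\Omega_U$ by the $p$-th powers of linear forms, and has rank $p^d$.

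Multiplication identifies the dual of $T^i$ with $T^{d(p-1)-i}\otimes\omega_U^{1-p}$. Since $\omega_U$ has degree zero on $C$, (2) gives $\mu_{\max}(T^i|_C)\leq spl$. Therefore
\[
\mu_{\max}\big((T^i\otimes\mo_U((2q-jk)L))|_C\big)\leq(3sp-jk)\,l\qquad(j\geq0).
\]
Filter $H^0(U,T^i\otimes\mo_U(2qL))$ by the order $j$ of vanishing along $C$. The conormal bundle of $C$ is $\mo_C(-kL)^{\oplus(d-1)}$, so only the orders $j\leq3sp/k$ occur. A bundle on $C$ with $\mu_{\max}\leq\mu$, where $\mu\geq0$, has at most $(\mu+1)$ times its rank independent sections. Thus
\[
h^0(\Sigma^{[p]},\mL)\leq p^d\Big(\frac{3sp}k+1\Big)^{d-1}(3spl+1)=\big((3s)^dL^d+o(1)\big)p^{2d}.
\]
By \eqref{eq: AI}, $(3s)^dL^d\leq(3sw)^d<(3/5)^d<1/2$. So along $\Sigma$ the matrix of our sections has corank at least $p^{2d}/2$. Consequently $\Theta$ has multiplicity at least $p^{2d}/2$ along the diagonal.

\medskip
\noindent{\bf Step 4.} Restrict $\Theta$ to $C'\times U$, where $C'\subset U$ is a general smooth curve through $x$. Remove the multiple of $\{x\}\times U$ that it contains, and restrict to $\{x\}\times U$. By semicontinuity of multiplicity along the diagonal, we obtain an effective divisor, $\QQ$-linearly equivalent to $p^{2d-1}qL$, with multiplicity at least $p^{2d}/2$ at $x$. Since $p/(2q)\geq1/(2s)>2w$, this contradicts \eqref{eq: cert}.
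\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: nonfibred}]
Let $\nu$ be the order of $D$ and $G\cong\ZZ/\nu$ the Galois group of $\tilde Z\to Z$. Let $H\geq0$ be a divisor on $\tilde Z$ with $G$-invariant class and $h^0(H)\geq2$. Then $\nu H\sim\sum_{\gamma\in G}\gamma^*H$ is pulled back from $Z$, so $H$ is big.

\medskip
\noindent{\bf Case 1:} $H^1(\tilde Z,\mo_{\tilde Z})\neq0$. The Albanese map of $\tilde Z$ is a $G$-equivariant contraction. By the preceding remark it is birational. As $K_{\tilde Z}\equiv0$, it is an isomorphism. The linear part of a generator $\gamma$ of $G$ lies in $\mathrm{GL}_{2d}(\ZZ)$, so its order $k$ is bounded. The quotient $A=\tilde Z/\langle\gamma^k\rangle$ is an abelian variety, and $\rho\colon A\to Z$ has degree $k$. The torsion divisor $\rho^*D$ lies in $\Pic^0(A)$. Taking the norm gives $kD\in\Pic^0(Z)$.

\medskip
\noindent{\bf Case 2:} $H^1(\tilde Z,\mo_{\tilde Z})=0$. Then $d\geq2$ and $\Cl(\tilde Z\times\tilde Z)=\Cl(\tilde Z)\oplus\Cl(\tilde Z)$. Let $\Gamma$ be generated by $G\times G$ and the exchange of the factors; the diagonal $G$ is normal in $\Gamma$. A $\Gamma$-invariant class on $\tilde Z\times\tilde Z$ has the form $H\boxtimes H$ with $H$ a $G$-invariant class. If it has two independent sections, then so has $H$, and the class is big.

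Thus Lemma~\ref{lem: width} applies both to $(Z,L)$ and to $(V,L_V)$, for any ample Cartier divisor $L$ on $Z$. Put $v=(L^d)^{1/d}$. Since $L_V^{2d}\geq\nu v^{2d}$, Lemma~\ref{lem: Frob} yields
\[
\nu^{1/2d}\,v/C_{2d}\leq\varepsilon(L_V)\leq10d\,w(L)\leq10d\,C_d\,v.
\]
So $\nu$ is bounded.
\end{proof}

\subsection{Induction on the dimension}

\begin{proof}[Proof of Theorem~\ref{thm: torsion}]
We use induction on $d=\dim Z$, the case $d=0$ being trivial. By Lemma~\ref{lem: class} we may replace $Z$ with a small $\QQ$-factorialization.

\medskip
\noindent{\bf Case 1:} $\dim S>0$. Let $H$ be the strict transform of a general very ample divisor on $S$. It is disjoint from the general fibre of $h$. Hence an $H$-MMP changes neither the generic fibre of $h$ nor $\Pic^0(Z)$. After running it, we have a contraction $g\colon Z\to T$ with $0<\dim T\leq\dim S$ which contracts the general fibres of $h$.

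Suppose that $T$ is uniruled but not rationally connected. Since $T$ is of klt type, its maximal rationally connected quotient $T\dashrightarrow T_1$ is a fibration in our sense \cite{HM07}, and $0<\dim T_1<\dim T$. Repeating the construction for $Z\dashrightarrow T_1$ lowers the dimension of $T$, and again preserves the generic fibre of $h$. So we may assume that $T$ is rationally connected or not uniruled. In the second case $K_T\sim_\QQ0$, by Lemma~\ref{lem: class}(ii) and \cite{BDPP13}.

By Lemma~\ref{lem: e bounded}, $e(g)$ is bounded. A very general fibre of $g$ lies in $\mC$ and has dimension less than $d$. We conclude by induction and Lemma~\ref{lem: spread}.

\medskip
\noindent{\bf Case 2:} $S$ is a point. Write $D=\frac1\nu\ddiv\varphi$, where $\nu$ is the order of $D$. Note that the condition $\frac m\nu\ddiv\varphi\in\Pic^0$ does not depend on the choice of a projective model with rational singularities.

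Suppose first that $Z$ is rationally connected. Then $\Cl(Z)$ is finitely generated. By Theorem~\ref{thm: bdd}(b), $Z$ is isomorphic in codimension one to a normal variety $Z_0$ in a bounded family. The smooth loci of such varieties have finitely many topological types. So the finite group $\Cl(Z)_{\rm tors}\cong\operatorname{Hom}(\pi_1(Z_{0,\rm reg}),\QQ/\ZZ)$ has bounded order.

Suppose next that $Z$ carries an effective divisor $H$ with $0<\kappa(H)<d$. This holds if $Z$ is uniruled but not rationally connected. After an $H$-MMP we have a contraction $g\colon Z\to T$ with $0<\dim T<d$. Case 1 and Lemma~\ref{lem: descent} give $m_1D+P\sim g^*A$, with $m_1$ bounded, $P\in\Pic^0(Z)$ torsion and $A\sim_\QQ0$. A bounded multiple of $A$ is integral by Lemma~\ref{lem: class}(iii). By induction a further bounded multiple lies in $\Pic^0(T)$, and we are done.

It remains to consider $Z$ not uniruled. Then $K_Z\sim_\QQ0$, and $Z$ is canonical because a resolution has pseudo-effective canonical divisor. Let $\tilde Z\to Z$ be the cyclic cover defined by $D$, with group $G$. Let $\tilde Z'\to\tilde Z$ be a $G$-equivariant $G\QQ$-factorial terminalization, and put $Z'=\tilde Z'/G$. The branch divisor of $\tilde Z'\to Z'$ would be exceptional over $Z$ with negative discrepancies, so it is zero. Thus $Z'\to Z$ is crepant, $Z'\in\mC$, and $\frac1\nu\ddiv\varphi$ is integral on $Z'$. Replace $Z$ with $Z'$. Now either the previous paragraph or Proposition~\ref{prop: nonfibred} applies.
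\end{proof}

\section{Effective abundance for Calabi--Yau pairs}\label{sec: CY}

\begin{thm}\label{thm: CY}
Let $n\in\NN$ and let $I\subset\QQ_{\geq0}$ be a DCC set. There is an $m=m(n,I)$ with the following property. Let $(X,B)$ be a Calabi--Yau pair of dimension $n$ with coefficients in $I$, and $L$ a nef $\QQ$-Cartier Weil divisor on $X$. Then there are a $P\in\Pic^0(X)$, a contraction $f\colon X\to Z$ and an ample Weil divisor $A$ on $Z$ such that
\[
m(L+P)\sim f^*A
\]
and $|A|$ defines a birational map. If $L$ is Cartier, then $A$ is very ample.
\end{thm}

For the last assertion we have to bound Cartier indices on $Z$. We start with rationally connected bases. Theorem~\ref{thm: bdd}(c) does not apply to them directly, since the boundary in Lemma~\ref{lem: class}(ii) has no bound on its denominators.

\begin{lem}\label{lem: RC}
If $Z\in\mC(n,N)$ is rationally connected, then every $\QQ$-Cartier Weil divisor on $Z$ has a bounded multiple which is Cartier.
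\end{lem}
\begin{proof}
Let $Z_1$ be a small $\QQ$-factorialization of $Z$. By Lemma~\ref{lem: class}(ii), $-K_{Z_1}$ is $\QQ$-linearly equivalent to an effective divisor $H$. Run an $H$-MMP $Z_1\dashrightarrow Z_2$, and let $g\colon Z_2\to T$ be the contraction defined by $-K_{Z_2}$. We have $\Pic^0(Z_2)=0$. Hence Theorem~\ref{thm: torsion} and Lemmas~\ref{lem: descent} and~\ref{lem: class}(iii) give $-m_1K_{Z_2}\sim g^*A$, with $m_1$ bounded and $A$ an ample Weil divisor.

By \cite{Am05} there is a klt pair $(T,\Delta_1)$ with $K_{Z_2}\sim_\QQ g^*(K_T+\Delta_1)$. As $T\in\mC$, there is also an $\epsilon$-lc Calabi--Yau pair $(T,\Delta_2)$. The pair $(T,\frac12(\Delta_1+\Delta_2))$ is $\frac\epsilon2$-lc and its log canonical divisor is anti-ample. So $T$ is bounded by Theorem~\ref{thm: bdd}(a). By Theorem~\ref{thm: bdd}(d) and Koll\'ar's theorem, $|-m_2K_{Z_2}|$ is base point free for a bounded $m_2\geq2$.

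For a general member $E$, the pair $(Z_2,E/m_2)$ is klt and $m_2(K_{Z_2}+E/m_2)\sim0$. Its crepant transform on $Z_1$ has an effective boundary, because the MMP is $(-K_{Z_1})$-negative. Pushing forward, we get a klt pair $(Z,\Delta)$ with $m_2(K_Z+\Delta)\sim0$. Now apply Theorem~\ref{thm: bdd}(c) and (d).
\end{proof}

\begin{prop}\label{prop: Cartier}
Let $(X,B)$ be a Calabi--Yau pair with $\dim X\leq n$ and $N(K_X+B)\sim0$. Let $f\colon X\to Z$ be a contraction and $A$ a $\QQ$-Cartier $\QQ$-divisor on $Z$ such that $f^*A$ is Cartier. Then a bounded multiple of $A$ is Cartier.
\end{prop}
\begin{proof}
\noindent{\bf Step 1.} We show that $X$ may be replaced by a quasi-\'etale Galois cover $\tilde X$, of any degree, at the cost of a bounded factor. Let $G$ be the Galois group and $\tilde X\to\tilde Z\xrightarrow{\rho}Z$ the Stein factorization, so that $Z=\tilde Z/G$.

Let $\gamma\in G$ fix a point $z\in\tilde Z$, and let $\nu$ be its order as an automorphism of $\tilde Z$. We claim that $\nu$ divides a bounded number $c$. The contraction $X'=\tilde X/\langle\gamma\rangle\to Z'=\tilde Z/\langle\gamma\rangle$ shows that $Z'\in\mC$. Choose $\psi\in\CC(\tilde Z)^*$ with $\gamma^*\psi=\zeta\psi$, where $\zeta$ is a primitive $\nu$-th root of unity. Put $D=\frac1\nu\ddiv_{Z'}(\psi^\nu)$. Since $\tilde X\to X'$ is quasi-\'etale, the pull-back of $D$ to $X'$ is integral. By Lemma~\ref{lem: class}(iii) and Theorem~\ref{thm: torsion}, $cD$ is Cartier for a bounded $c$. Let $u\in\CC(Z')$ be a local equation of $cD$ at the image of $z$. Then $\psi^c/u$ is a unit at the fixed point $z$, and $\gamma$ multiplies it by $\zeta^c$. So $\zeta^c=1$, as claimed.

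Suppose now that $c_0\rho^*A$ is Cartier. This divisor is $G$-invariant. By the claim, every stabilizer acts trivially on the corresponding fibre of $\mo_{\tilde Z}(cc_0\rho^*A)$. Averaging gives invariant local equations, so $cc_0A$ is Cartier.

\medskip
\noindent{\bf Step 2.} By the decomposition theorem \cite{MW21,HP19}, $(X,B)$ has a quasi-\'etale cover
\[
X_1=R\times Y_0\times Y_1\times\dots\times Y_k.
\]
Here $R$ is rationally connected and carries the boundary, $Y_0$ is abelian, and the $Y_i$ with $i\geq1$ are irreducible Calabi--Yau or irreducible symplectic varieties. All quasi-\'etale covers of the latter have irregularity zero and stable tangent sheaf \cite{GKP16}. Choose $X_1$ with $\dim R$ minimal. Applying the decomposition theorem to covers of $R$, we see that all quasi-\'etale covers of $R$ are rationally connected.

Let $\tilde X\to X$ be the Galois closure of $X_1\to X$. A subgroup of finite index in a product of groups contains a product of normal subgroups of finite index. So $\tilde X$ has a quasi-\'etale Galois cover which is a product of quasi-\'etale covers of the factors of $X_1$. Using Step 1 twice, we may assume that $X=\prod X_i$, where one factor is abelian, one is rationally connected, and the others have trivial canonical class, irregularity zero and stable tangent sheaf.

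\medskip
\noindent{\bf Step 3.} At most one factor is irregular, so $\Pic(X)=\bigoplus\Pic(X_i)$. Applying this to the pull-back of a very ample divisor shows that $f$ is a product of contractions $f_i\colon X_i\to Z_i$. Let $A_i$ be the restriction of $A$ to a general slice $Z_i\subset Z$. Then $f_i^*A_i$ is Cartier. The difference between $A$ and the sum of the pull-backs of the $A_i$ becomes principal on $X$, so it is principal. We can therefore treat each factor separately.

If $X_i$ is abelian, then $f_i$ is a smooth morphism onto an abelian variety, and $A_i$ is Cartier. If $f_i$ is birational, then $A_i$ is Cartier by the relative base point free theorem. If $Z_i$ is rationally connected, use Lemmas~\ref{lem: class}(iii) and~\ref{lem: RC}.

There is no other case. Indeed, otherwise $X_i$ has stable tangent sheaf and rationally dominates a smooth non-uniruled variety $T$ with $0<\dim T<\dim X_i$, namely a model of the maximal rationally connected quotient of $Z_i$. As $K_T$ is pseudo-effective, $\Omega_T$ induces a saturated subsheaf of $\Omega^{[1]}_{X_i}$ of nonnegative degree and intermediate rank. This contradicts stability.
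\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: CY}]
By the Global ACC \cite{HMX14}, the coefficients of $B$ lie in a finite subset of $I$ depending only on $n$ and $I$. So $N(K_X+B)\sim0$ for a bounded $N$, by Theorem~\ref{thm: input}(c). By Theorem~\ref{thm: input}(b), $L+P_0\sim_\QQ f^*A_0$ for some $P_0\in\Pic^0(X)$, some contraction $f\colon X\to Z$ and some ample $\QQ$-divisor $A_0$.

Apply Theorem~\ref{thm: torsion} to $f$ and $L+P_0$, and then Lemmas~\ref{lem: descent} and~\ref{lem: class}(iii). As $\Pic^0(X)$ is divisible, we obtain $m_1(L+P)\sim f^*A_1$ with $m_1$ bounded, $P\in\Pic^0(X)$ and $A_1$ an ample Weil divisor. A bounded multiple of $A_1$ defines a birational map, by Lemma~\ref{lem: class}(ii) and Theorem~\ref{thm: bdd}(e) applied on a small $\QQ$-factorialization of $Z$. If $L$ is Cartier, then a bounded multiple of $A_1$ is Cartier by Proposition~\ref{prop: Cartier}, and a further bounded multiple is very ample by Koll\'ar's theorem.
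\end{proof}

\section{Effective numerical nonvanishing in higher dimensions}\label{sec: gen}

\subsection{Effective Iitaka fibrations for generalized polarized pairs}

\begin{thm}\label{thm: gen}
Let $n,r\in\NN$. There is an $m=m(n,r)$ with the following property. Let $(X,B+\bfM)$ be a projective generalized klt pair of dimension $n$ such that $rB$ is integral, $r\bfM$ is a Cartier b-divisor, and $K_X+B$ is $\QQ$-Cartier and pseudo-effective. Put $e=e(X,B)$. Then, for some $P\in\Pic^0(X)$, the linear system $|me(K_X+B+\bfM_X)+P|$ is nonempty and defines a map birationally equivalent to a contraction onto a variety of dimension $\kappa_\sigma(K_X+B+\bfM_X)$.
\end{thm}

Because of multiple fibres, the nef part descends to the base with unbounded denominators, so we cannot quote \cite{BZ16} there. However, large denominators occur only where the discriminant is close to $1$. The next lemma shows that this is enough.

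\begin{lem}\label{lem: bir}
Let $n,N\in\NN$ and let $I\subset[0,1)\cap\QQ$ be a DCC set. There is a multiple $b=b(n,N,I)$ of $N$ with the following property. Let $(Z,\Theta)$ be a projective log smooth pair of dimension at most $n$ with coefficients in $I$, and let $J$ and $L$ be nef $\QQ$-divisors such that
\begin{enumerate}
\item[(i)] $NJ$ is Cartier and $D=K_Z+\Theta+J$ is pseudo-effective,
\item[(ii)] $D+L$ is big,
\item[(iii)] if $\mult_EL$ has denominator $k$ for a prime divisor $E$, then $\mult_E\Theta\geq1-1/k$.
\end{enumerate}
Then $|\lfloor b(jD+L)\rfloor|$ defines a birational map for every integer $j\geq1$.
\end{lem}
\begin{proof}
Write $\Theta_l=\lfloor l\Theta\rfloor/l$ and $D_l=K_Z+\Theta_l+J$.

\medskip
\noindent{\bf Claim.} $D_l$ is pseudo-effective for some $l=l(n,N,I)$.

\begin{proof}[Proof of the claim]
Otherwise there is a counterexample for $l=i!$, for every $i$. Let $t\in(0,1]$ be minimal such that $D_l+t(\Theta-\Theta_l)$ is pseudo-effective. By \cite[Lemma 4.3]{HL20}, there is a birational contraction to a fibre space over whose base this generalized lc divisor is trivial and $\Theta-\Theta_l$ is ample. Restricting to a general fibre, we obtain for each $i$ a numerically trivial generalized lc pair.

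Each coefficient $\theta'$ of the $i$-th pair satisfies $\theta-1/i!\leq\theta'\leq\theta$ for some $\theta\in I$. So all these coefficients together form a DCC set, which is finite by the Global ACC \cite[Theorem 1.6]{BZ16}. For each $i$ choose a horizontal component of $\Theta-\Theta_l$, with coefficient $\theta_i$ in $\Theta$. Along a subsequence, the corresponding coefficient $\theta'$ is constant. Then $\theta_i\geq\theta'$ and $\theta_i\to\theta'$, so $\theta_i=\theta'$ for large $i$ by the DCC. In particular $\theta'$ is rational and $i!\,\theta_i\in\ZZ$ for large $i$. This is impossible for a component of $\Theta-\Theta_l$.
\end{proof}

By the DCC, the nonzero coefficients of $\Theta-\Theta_l$ have a uniform positive lower bound. So for a bounded multiple $l'$ of $Nl$, the divisors $\Theta_{l'}-\Theta_l$ and $\Theta-\Theta_l$ have the same support. Then $D_{l'}\geq(1-\eta)D_l+\eta D$ for some $\eta>0$, and $D_{l'}+tL$ is big for all $t>0$. We rename $l'$ as $l$.

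Put $q=(2l)!$ and $\Phi=\lceil qL\rceil-qL$. By (iii), the components of $\Phi$ have coefficient greater than $1-\frac1{2l}$ in $\Theta$. The coefficients of $\Theta_l$ are at most $1-\frac1l$. Hence $\Theta'=\Theta_l+\frac1{qj}\Phi$ satisfies $\Theta'\leq\Theta$ and has coefficients at most $1-\frac1{2l}$. The divisor
\[
E=qjD_l+\lceil qL\rceil=qj\Big(K_Z+\Theta'+J+\frac1jL\Big)
\]
is integral and big, and $E\leq q(jD+L)$.

The generalized pair with boundary $\Theta'$ and nef part $J+\frac1jL$ is generalized $\frac1{2l}$-lc. Let $Z'$ be a $\QQ$-factorial minimal model of it and $E'$ the push-forward of $E$. Then $Z'$ is $\frac1{2l}$-lc, $E'$ is nef and big, and $E'-K_{Z'}$ is pseudo-effective. By Theorem~\ref{thm: bdd}(e), $|cE'|$ is birational for some $c=c(n,l)$, and hence so is $|cE|$. Take $b=cq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: gen}]
We are free to add elements of $\Pic^0(X)$ to $\bfM$.

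\medskip
\noindent{\bf Step 1.} We construct the contraction. Let $\pi\colon X'\to X$ be a log resolution to which $\bfM$ descends. Let $\Delta'$ be the strict transform of $B$ plus $1-1/k$ times the reduced exceptional divisor. For $k\gg0$, both
\[
K_{X'}+\Delta'-\pi^*(K_X+B)\quad\text{and}\quad K_{X'}+\Delta'+\bfM_{X'}-\pi^*(K_X+B+\bfM_X)
\]
are effective, with support the whole exceptional divisor. So it suffices to study sections on $X'$.

Fix an integer $t>2nr$ and run a $(K_{X'}+\Delta'+t\bfM_{X'})$-MMP, which terminates by Theorem~\ref{thm: input}(a). By the bound on the length of extremal rays, each step is trivial for the nef part, and $r$ times the nef part remains nef and Cartier. Denote the resulting data by $(W,\Delta)$ and $M$.

By Theorem~\ref{thm: input}(b), the divisors $K_W+\Delta+(t+i)M$, for $i=1,2$, are numerically semiample. They vanish on the same curves, so they define the same contraction $f\colon W\to Z$. Thus $K_W+\Delta$ and $M$ are numerically equivalent to pull-backs from $Z$. Abundance over $Z$ gives $K_W+\Delta\sim_{\QQ,Z}0$, and after a twist we have $M\sim_{\QQ,Z}0$. The two divisors on $Z$ obtained in this way are pseudo-effective, and one positive combination of them is ample. So all their positive combinations are big. In particular $\dim Z=\kappa_\sigma(K_X+B+\bfM_X)$.

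\medskip
\noindent{\bf Step 2.} We bound the order of $M$ on the generic fibre of $f$. Run a $(K_W+\Delta)$-MMP to a good minimal model $(W_1,\Delta_1)$, with Iitaka fibration $g\colon W_1\to T$. The divisor $K_W+\Delta$ is $\QQ$-linearly equivalent to an effective divisor, which must be vertical over $Z$. Hence $f$ induces a fibration $W_1\dashrightarrow Z$ with the same generic fibre, and $g$ contracts its general fibres.

The pair $(W_1,\Delta_1)$ is a minimal model of $(X',\Delta')$, so all $\pi$-exceptional divisors are contracted and $r\Delta_1$ is integral. This has two consequences. First, $r\Delta$ is integral on the generic fibre of $f$. Second, the general fibres of $g$ belong to $\mC(n,N)$ for some $N=N(n,r)$.

Apply Theorem~\ref{thm: torsion} to the transform of $rM$ on a very general fibre of $g$, and then Lemma~\ref{lem: spread}. We have $e(g)=e$. So after a torsion twist of $M$, there is a bounded multiple $m_1$ of $r$ such that $m_1eM$ is trivial on the generic fibre of $f$. By Lemma~\ref{lem: descent},
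\[
m_1eM\sim f^*L_Z
\]
for a nef $\QQ$-Cartier $\QQ$-divisor $L_Z$ with $f^*L_Z$ Cartier.

\medskip
\noindent{\bf Step 3.} Enlarging $N$, write
\[
N(K_W+\Delta)\sim Nf^*(K_Z+B_Z+\bfJ_Z)
\]
as in Theorem~\ref{thm: input}(d). Let $\mu\colon Z'\to Z$ be a log resolution to which $\bfJ$ descends. Put $L=\mu^*L_Z$, and let $\Theta$ be the strict transform of $B_Z$ plus $1-1/k'$ times the reduced exceptional divisor, with $k'\gg0$. Then $D=K_{Z'}+\Theta+\bfJ_{Z'}$ exceeds $\mu^*(K_Z+B_Z+\bfJ_Z)$ by an effective exceptional divisor. So $D$ is pseudo-effective and $D+L$ is big.

The coefficients of $\Delta$ lie in a DCC set depending only on $r$. By the ACC for lc thresholds, those of $\Theta$ lie in a DCC subset of $[0,1)\cap\QQ$ depending only on $n$ and $r$.

Condition (iii) of Lemma~\ref{lem: bir} holds for exceptional divisors by the choice of $k'$. Let $E$ be a prime divisor of $Z$, and let $a$ be the multiplicity in $f^*E$ of a component dominating $E$. Then $\mult_EB_Z\geq1-1/a$, and the denominator of $\mult_EL_Z$ divides $a$. So (iii) holds for $E$ as well.

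Take $j=m_1e$ in Lemma~\ref{lem: bir}. Push the resulting sections to $Z$ and pull them back to $W$. We find that the ratios of sections of
\[
\lfloor bm_1e(K_W+\Delta+M)\rfloor
\]
generate $\CC(Z)$. They generate no more, because $K_W+\Delta+M\sim_{\QQ,Z}0$. By Step 1 this space of sections is the same on $W$, $X'$ and $X$. So $m=bm_1$ works.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: uniform}]
If $\kappa(K_X+B)=0$, then $e(X,B)=1$. Otherwise an isotrivial $\mP$ has height zero on a general complete intersection curve in the base. By Lemma~\ref{lem: height}, $e(X,B)$ divides a number depending only on $n$, which we absorb into $m$.
\end{proof}

\subsection{Failure of effective numerical nonvanishing}

In \cite{HL20} the bound $3$ comes from a theorem of Serrano \cite{Se91}, which limits the divisibility of the fibre class of an elliptic bundle. For smooth families of abelian surfaces there is no such limit.

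\begin{thm}\label{thm: counter}
For all $n\geq3$ and $\ell\geq3$ there are a smooth projective $n$-fold $X$ with $K_X$ semiample and a nef Cartier divisor $M$ such that $m(K_X+M)$, for $m\in\NN$, is numerically equivalent to an effective integral divisor only if $\ell$ divides $m$.
\end{thm}
\begin{proof}
Let $\Lambda$ be a maximal order in an indefinite quaternion division algebra over $\QQ$. Let $\Gamma$ be the group of units of norm one that are congruent to $1$ modulo $\ell$. It acts freely on the upper half plane with compact quotient $C$. Over $C$ there is a projective family $\mA\to C$ of abelian surfaces whose first homology is $\Lambda$, with $\Gamma$ acting by multiplication.

By Poincar\'e duality, $H^2(C,\Lambda)$ is the group of coinvariants $\Lambda_\Gamma$. It is finite, since $\gamma-1$ is invertible in $\Lambda\otimes\QQ$ for $\gamma\neq1$. It surjects onto $\Lambda/\ell\Lambda$, on which $\Gamma$ acts trivially. So there are a $\Gamma$-invariant homomorphism $\chi\colon\Lambda\to\ZZ/\ell$ and a class $c\in H^2(C,\Lambda)$ such that $\chi(c)$ generates $H^2(C,\ZZ/\ell)$.

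Choose $k$ with $kc=0$. Then $c$ is the coboundary of a class $\xi\in H^1(C,\mA[k])$ for the sequence
\[
0\to\Lambda\to\tfrac1k\Lambda\to\mA[k]\to0.
\]
Let $f\colon X\to C$ be the torsor obtained by regluing $\mA$ by the translations $\xi$. Multiplication by $k$ gives a finite \'etale map $X\to\mA$, so $X$ is a smooth projective threefold. The torus bundle $f$ has Euler class $c$. Therefore the differential
\[
d_2\colon H^0(C,R^1f_*\ZZ/\ell)\to H^2(C,\ZZ/\ell)
\]
of the Leray spectral sequence sends $\chi$ to $\pm\chi(c)$, and is surjective. It follows that the class of a fibre $F$ vanishes in $H^2(X,\ZZ/\ell)$. Thus $[F]=\ell\alpha$ for some $\alpha\in H^2(X,\ZZ)$. By the Lefschetz $(1,1)$-theorem, $\alpha$ is the class of a Cartier divisor $M\equiv F/\ell$, which is nef.

The divisor $K_X$ is the pull-back of the sum of $K_C$ and the determinant of the Hodge bundle. So it is semiample, and $K_X\equiv aF$ for a positive integer $a$. Suppose that an effective integral divisor is numerically equivalent to $m(K_X+M)\equiv(ma+m/\ell)F$. It is numerically trivial on $F$, hence vertical. As $f$ is smooth with connected fibres, it is a sum of fibres. So $\ell$ divides $m$.

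For $n>3$, the same argument applies to the product of $X$ with an abelian variety.
\end{proof}

Finally, two of the hypotheses in our positive results cannot be removed.

\begin{ex}
Let $X\to\PP^1$ be a Halphen surface of index $\ell\geq2$, with multiple fibre $\ell F_0$ and general fibre $F$. Then $-K_X\sim F_0$, numerical and linear equivalence agree on $X$, and $h^0(X,mF_0)=1$ for $0\leq m<\ell$.

The Calabi--Yau pair $(X,\frac1\ell F)$ with $L=F_0$ shows that Theorem~\ref{thm: CY} fails without the DCC assumption. The generalized pair with $B=0$ and nef part $-2K_X$ has adjoint divisor $F_0$. So the fibration in Theorem~\ref{thm: gen} admits no uniform bound when $K_X+B$ is not pseudo-effective, even on rational surfaces.
\end{ex}

\end{document}
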